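\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\OGW}{\overline{\mathrm{OGW}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
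\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Open/closed correspondence with real point constraints]{Open/closed Correspondence for Real Complete Intersections and Real Point Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed genus-zero invariants of the extended Gauged Linear Sigma Model of a complete intersection of odd multidegree, and prove that they count real rational curves. A real point constraint corresponds to an orbifold marked point. We recover in this way the Welschinger invariants of the plane, the Solomon-Tukachinsky invariants of odd-dimensional projective spaces, the Finashin-Kharlamov numbers of cubic surfaces, and the ambient descendant real Gromov-Witten invariants of real-oriented complete intersections. The case of the quintic threefold without insertions gives the mirror conjecture of Aleshkin and Liu in the positive phase.
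\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An open/closed correspondence expresses counts of holomorphic disks as counts of closed curves in an auxiliary target. Mayr \cite{Ma} predicted one for toric Calabi-Yau threefolds and Liu-Yu \cite{LY} proved it; Zong \cite{Zo} found one for the projective line. When the boundary condition is the real locus of a real variety, disk invariants are signed counts of real rational curves \cite{We, So}. For the quintic threefold they are computed by the open mirror theorem \cite{Wa, PSW}.

Aleshkin and Liu \cite{AL} added two fields to the Gauged Linear Sigma Model (GLSM) of the quintic. Their main result \cite[Proposition 5.1]{AL} identifies the B-model disk potential with a central charge of this extended GLSM. It is a correspondence at stability $\epsilon=0^+$, for one target and without insertions. They conjectured a version at $\epsilon=\infty$ \cite[Conjecture 5.2, Corollary 5.3]{AL}, leaving the closed invariants undefined because the model has no good lift.

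In this paper we define closed invariants $\langle\gamma_1,\dots,\gamma_l\rangle_{d,k}$ of the extended GLSM at $\epsilon=\infty$ for complete intersections $X$ of odd multidegree, including projective spaces. They are intersection numbers on a proper stack of closed complex spin curves. We prove that, with explicit signs,
\[
\left\{\begin{array}{c}\text{count of real rational curves of degree $d$ through}\\ \text{$k$ real points and $l$ conjugate pairs of constraints}\end{array}\right\}
=\pm\,2^{k+l-1}\langle\gamma_1,\dots,\gamma_l\rangle_{d,k}
\]
in the following cases.
\begin{enumerate}
\item $X=\bP^2$, or $X=\bP^n$ with $n\geq 3$ odd, and $d,k,l$ are arbitrary (Theorem \ref{thm:Pn}). For $n$ odd the count is $2^{l-1}$ times the invariant of \cite{ST}.
\item $X$ is a real cubic surface and $d,k,l$ are arbitrary (Theorem \ref{thm:cubic}).
\item $X$ is any complete intersection of odd multidegree with the real orientation condition of \cite[Proposition 1.4(1)]{GZ}, $k=0$, and the $\gamma_i$ are ambient descendant classes of odd degree (Theorem \ref{thm:real}). Classes of even degree give vanishing real invariants.
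\end{enumerate}
The conjecture of Aleshkin and Liu is a special case of our results (Corollary \ref{cor:quintic}). For $X\neq\bP^n$ of odd dimension we also determine all primary closed invariants with $k\geq1$ (Theorem \ref{thm:primitive}).

The closest precedent for the treatment of real points is the correspondence of Buryak-Clader-Tessler between open and closed extended $r$-spin theory \cite{BCT19, BCT24}. Our moduli spaces use the stability conditions of Chang-Guo-Li-Li-Zhou \cite{CGLLZ}, which do not need a good lift. We compute by Givental's localization method \cite{Gi96}, and sum over odd degree covers by residues, as Popa-Zinger \cite{PZ} do for disks. Real points are compared through the open WDVV equations, whose use for reconstruction goes back to Solomon; see \cite{HS, Ch, ST}. A fixed point formula on the open side, for even-dimensional projective spaces, is due to Zernik \cite{Ze}.

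We treat neither higher genus nor the negative phase. Outside (1)--(3), for example for the cubic threefold, the closed invariants solve the open WDVV equations, but we do not identify them with an independently constructed disk count.

\subsection*{Outline}
Section \ref{sec:review} collects what we need on disk invariants and mirror symmetry. Section \ref{sec:GLSM} defines the closed invariants. We compute them by localization in Section \ref{sec:loc} and in terms of $I$-functions in Section \ref{sec:I}. Section \ref{sec:OC} proves the correspondence.

\section{Disk invariants and mirror symmetry}\label{sec:review}

Throughout, $X\subset\bP^{N-1}$ is a smooth complete intersection of multidegree $\ba=(a_1,\dots,a_r)$, where $r\geq0$ and each $a_j\geq3$ is odd. Let $H$ be the hyperplane class, and put
\[
n=N-1-r,\qquad |\ba|=\sum a_j,\qquad \nu=N-|\ba|,\qquad \rho=(|\ba|+r)/2 .
\]
We assume $n\geq2$ and $\nu+n\geq3$. The second condition says $N-\rho\geq2$. If it fails, rational curves of every degree have negative expected dimension.

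\subsection{Real GW invariants}\label{sec:real}
For odd $d$, let $\bR\Mbar_l(d)$ be the moduli space of real genus-zero degree $d$ stable maps $f:\Sigma\to\bP^{N-1}$ with $l$ conjugate pairs of marked points $z_i^\pm$. It is a closed orbifold, and carries a bundle $V^\bR$ with fiber $\bigoplus_jH^0(f^*\cO(a_j))^\bR$. For odd multidegrees, the condition in \cite[Proposition 1.4(1)]{GZ} is
\begin{equation}\label{eq:RO}
n\text{ is odd},\qquad |\ba|\equiv r\pmod 4 .
\end{equation}

We fix orientations as follows. Suppose $\Sigma$ has no real node. It then has one real component, whose real circle cuts $\Sigma$ into two halves. Choose a half $\Sigma^+$. For $\cL=f^*\cO(a)$ with $a$ odd, choose an effective divisor $D$ in the smooth interior of $\Sigma^+$ such that $\cL(-D-\bar D)$ has degree $-1$ on the real component and $0$ on the others. Then $H^0(\cL)^\bR\cong H^0(\cL|_D)$ is a complex vector space. Its orientation does not depend on $D$, since these divisors form a connected set.

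By the Euler sequence, the tangent space of $\bR\Mbar_l(d)$ is $H^0(f^*\cO(1))^\bR\otimes\bR^N$, plus a complex virtual space coming from the special points and non-real components in $\Sigma^+$, minus $\bR\oplus\mathfrak{su}(1,1)$. We orient the last space once and for all, so that the real line through a conjugate pair of points of $\bP^3$ counts $+1$. Finally we multiply by $-1$ for each $z_i^+\notin\Sigma^+$.

\begin{lemma}\label{lem:orient}
Under \eqref{eq:RO}, this orientation of $T\bR\Mbar_l(d)\oplus V^\bR$ is independent of $\Sigma^+$ and extends over $\bR\Mbar_l(d)$.
\end{lemma}
\begin{proof}
Let $\cL=f^*\cO(1)$ and $\delta(\cdot)=\det R\pi_*(\cdot)$. In terms of the Deligne pairing, $\delta(\cL^a)=\delta(\cL)^a\otimes\langle\cL,\cL\rangle^{a(a-1)/2}$. The canonical bundle of the stack of prestable genus-zero curves is $\cO(-2\Delta)$ times the cotangent lines, where $\Delta$ is the boundary. By \eqref{eq:RO}, both $\nu$ and $\sum a_j(a_j-1)/2$ are even. So the determinant of $T\bR\Mbar_l(d)\oplus V^\bR$ is a square times the real parts of the lines $T^*_{z_i^+}\otimes T^*_{z_i^-}$, and is orientable.

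For $l=0$, maps with smooth domain and a chosen half form a quotient of a connected open subset of $\bR^{N(d+1)}$. Hence our rule agrees there with a global orientation. For $l>0$, the rule orients the fibers of the forgetful map by the complex coordinates $z_i^+$. It therefore extends across the walls where one $z_i^+$ meets the real circle, and the same argument applies. It agrees on the other strata without real nodes by continuity.
\end{proof}

For $\gamma_i=\psi^{j_i}H^{b_i}$, evaluated at $z_i^+$, put
\[
\langle\gamma_1,\dots,\gamma_l\rangle^\bR_d=\int_{\bR\Mbar_l(d)}e(V^\bR)\prod_i\psi_i^{j_i}\ev_i^*H^{b_i}.
\]
For $X$ defined over $\bR$ these are its genus-zero real Gromov-Witten (GW) invariants; see \cite{PSW} and \cite[Section 1.3]{GZ}. For the quintic, $N_d^{\mathrm{disk}}=2\langle\ \rangle_d^\bR$. Exchanging $z_i^+$ and $z_i^-$ shows that the integral vanishes if $j_i+b_i$ is even. The invariants with $d$ even or some $a_j$ even also vanish \cite[Theorem 1.6]{GZ}, so our parity assumptions lose nothing here.

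\subsection{Real point constraints}\label{sec:points}
Let $t=\sum t_bH^b$, and write $H^a\star_tH^b=\sum_hC_{ab}^hH^h$ for the quantum product, with Novikov variable $Q$. Subscripts on a series $\Omega(t,s)$ denote derivatives in $t_b$ and $s$. The \emph{open WDVV equations} are
\begin{align}
\sum_hC_{ab}^h\Omega_{hc}+\Omega_{ab}\Omega_{cs}&=\sum_hC_{bc}^h\Omega_{ha}+\Omega_{bc}\Omega_{as},\label{eq:W1}\\
\sum_hC_{ab}^h\Omega_{hs}+\Omega_{ab}\Omega_{ss}&=\Omega_{as}\Omega_{bs}.\label{eq:W2}
\end{align}
Give $t_b$ weight $b-1$ and $s$ weight $(n-1)/2$. We call a series \emph{graded} if it has the form
\[
t_0s+\sum_{d\geq1}(Qe^{t_1})^{d/2}\,\Omega^{[d]}(t_2,\dots,t_n,s),
\]
with $\Omega^{[d]}$ homogeneous of weight $(\nu d+n-3)/2$. We use three known results.

\subsubsection{The plane}
Let $N_{d,l}$ be Solomon's count of real rational plane curves of degree $d$ through $l$ conjugate pairs and $k=3d-1-2l$ real points, normalized as in \cite{Ch}. It is Welschinger's invariant up to sign. Multiplying by $(-1)^d$ if necessary, we take $N_{1,1}=1$. The first two relations of \cite[Theorem 1.1]{Ch} say precisely that
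\begin{equation}\label{eq:P2}
t_0s+\sum_{d\geq 1,\,l}(Qe^{t_1})^{d/2}\,2^{2-k-l}N_{d,l}\frac{t_2^ls^k}{l!\,k!}
\end{equation}
satisfies \eqref{eq:W2} for $(a,b)=(1,1)$ and \eqref{eq:W1} for $(a,b,c)=(1,1,2)$.

\subsubsection{Odd-dimensional projective spaces}
Solomon-Tukachinsky \cite{ST} define invariants $\OGW_{d,k}(\Gamma_{b_1},\dots,\Gamma_{b_l})$ of $(\bP^n,\bR\bP^n)$, where $\Gamma_b$ is the $b$-th power of the Fubini-Study form. For $n=3$ they recover Welschinger's invariants. Let $\overline\Omega(t,s)$ be their exponential generating function, with degree variable $T$. By the axioms and open WDVV equations proved in \cite{ST}, $\overline\Omega(t,-s)$ is a graded solution of \eqref{eq:W1}--\eqref{eq:W2} for $Q=(-1)^{(n+1)/2}T^2$. We use their relative spin structure, for which $\OGW_{1,0}(\Gamma_n)=(-1)^{(n+3)/2}$.

\subsubsection{Cubic surfaces}
Finashin-Kharlamov \cite{FK} define a signed count $N^{\mathrm{FK}}_{d,k}$ of real rational curves of degree $d=k+2l+1$ through $k$ real points and $l$ conjugate pairs on a real cubic surface. It does not depend on the surface, vanishes for $k\geq2$, and satisfies
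\begin{equation}\label{eq:FK}
N^{\mathrm{FK}}_{2l+1,0}=3\cdot4^{l-1}\big(l+\tfrac12\big)^{l-2},\qquad N^{\mathrm{FK}}_{2l+2,1}=3\cdot4^l(l+1)^{l-2}.
\end{equation}

\subsection{The closed mirror theorem}\label{sec:closed}
Let $(\bC^*)^N$ act on $\bP^{N-1}$ so that $H$ restricts to $\lambda_i$ at the $i$-th fixed point. For a $K$-class $F$ put $e_\mu(F)=\sum_i\mu^{\rk F-i}c_i(F)$. For $\bt(\psi)=\sum t_{j,b}\psi^jH^b$, the twisted $J$-function is
\[
J(\bt,z)=z+\bt(-z)+\sum_{\beta,l}\frac{Q^\beta}{l!}(\ev_0)_*\frac{e_\mu(V')\prod_{i=1}^l\ev_i^*\bt(\psi_i)}{z-\psi_0}.
\]
Here $V'\to\Mbar_{0,l+1}(\bP^{N-1},\beta)$ is the bundle of sections of $\bigoplus f^*\cO(a_j)$ vanishing at the $0$-th marking. Let $J_i$ be the restriction of $J$ to the $i$-th fixed point. For primary $\bt=t$, we have $z\partial_a\partial_bJ=\sum C_{ab}^h\partial_hJ$, where $C_{ab}^h$ now refers to the twisted product. At $\lambda=\mu=0$ this product restricts to that of $X$ \cite{CG}.

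For $\beta\in\frac12\bZ_{\geq0}$, with $b$ running over $\beta+\bZ$, set
\[
I_\beta(\xi,z)=\frac{\prod_j\prod_{0<b\leq a_j\beta}(a_j\xi+\mu+bz)}{\prod_i\prod_{0<b\leq\beta}(\xi-\lambda_i+bz)},\qquad I_\beta(z)=I_\beta(0,z).
\]
Note that $I_{1/2}(z)=O(z^{-2})$ at infinity. We call $P(\xi,z)$ \emph{admissible} if it is a power series without constant term in $Q$ and other formal parameters, with coefficients in $\bQ[\lambda,\mu,\xi,z]$. Define
\[
I^P=z\sum_{\beta\in\bZ_{\geq0}}Q^\beta e^{P(H+\beta z,z)/z}I_\beta(H,z)=z+\bt^P(-z)+O(z^{-1}).
\]

\begin{theorem}[closed mirror theorem \cite{Gi96, CG, Gi16, CK}]\label{thm:closed}
For admissible $P$ we have $I^P=J(\bt^P,z)$.
\end{theorem}

Modulo $Q$ and terms of higher order in $P$, we have $\bt^P(-z)=P(H,z)$. So each $\bt$ equals $\bt^P$ for a unique admissible $P$ of degree less than $N$ in $\xi$.

\section{The extended GLSM at $\epsilon=\infty$}\label{sec:GLSM}

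\subsection{Input data}
As in \cite{AL}, the gauge group is $\bC^*\times\mu_2$, and the weights are
\begin{center}
\begin{tabular}{c|cc|cc}
 & $x_1,\dots,x_N$ & $p_j$ & $u$ & $v$\\ \hline
$\bC^*$ & $1$ & $-a_j$ & $1$ & $-1$\\
$\mu_2$ & $+$ & $+$ & $-$ & $-$\\
$\bC_R^*$ & $0$ & $2$ & $1$ & $1$
\end{tabular}
\end{center}
The superpotential is $\sum p_jW_j(x)$, where the $W_j$ define $X$. In the positive phase the semistable locus is $\{(x,u)\neq0\}$. The bundle data on a curve $C$ are line bundles $L,S$ with $S^2\cong\omega_C^{\log}$. The fields $x_i,p_j,u,v$ are sections of $L$, $L^{-a_j}S^2$, $LS$, $L^{-1}S$.

\subsection{LG maps}
Consider a marking or node with isotropy $\mu_2$ acting nontrivially on $S$. We call it \emph{even} if $\mu_2$ acts trivially on $L$, and \emph{odd} otherwise. Thus $u$ vanishes at even points and $x$ vanishes at odd points.

\begin{definition}
The stack $\cM_{l,k}(d)$ parametrizes $(C,L,S,x,u)$ such that:
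\begin{enumerate}
\item $C$ is a genus-zero twisted curve, $(L,S)$ is a representable pair of line bundles with an isomorphism $S^2\cong\omega_C^{\log}$, and $\deg L=d/2$;
\item the marked gerbes are $l$ even points $z_1,\dots,z_l$ and $k+1$ odd points $w_0,\dots,w_k$;
\item $(x,u)\in H^0(L^{\oplus N}\oplus LS)$ is nowhere zero;
\item $L\otimes(\omega_C^{\log})^{3/4}$ is ample.
\end{enumerate}
\end{definition}

The stack is empty unless $d+k$ is odd. Induction from the leaves of the dual tree shows that $S$ has monodromy $-1$ at every node. Since $(x,u)\neq0$, every node is even or odd.

We use the main theorem of \cite[Section 2]{CGLLZ}. It concerns a GLSM with projective GIT quotient and no strictly semistable points, a finite set of semi-invariants $f$ cutting out the unstable locus, and a rational number $A$ larger than their slopes. Consider LG quasimaps of fixed genus, degree and number of markings, such that
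\[
\min_f\big(\mathrm{ord}_c(f)/\mathrm{weight}(f)+\mathrm{slope}(f)\big)\leq A\quad\text{for all }c\in C,
\]
and such that the polarization twisted by $(\omega_C^{\log})^A$ is ample. The theorem says that they form a proper Deligne-Mumford stack.

We apply it to $\{p=v=0\}$, with the functions $x_i$ and $u^2$, of slopes $0$ and $1/2$, and $A=3/4$. The two conditions become (3) and (4). So $\cM_{l,k}(d)$ is a proper Deligne-Mumford stack. It has the usual perfect obstruction theory $R\pi_*(L^{\oplus N}\oplus LS)$ relative to the smooth stack of triples $(C,L,S)$.

\begin{lemma}\label{lem:E}
$E=R\pi_*\big(LS(-w_0)\big)$ is a vector bundle of rank $(d+k-1)/2$. In particular $\cM_{l,k}(d)$ is empty unless $d+k\geq1$.
\end{lemma}
\begin{proof}
The cohomology of $LS$ splits at even nodes, so cut $C$ there. If a piece contains an odd point, so does each of its components. Then $u$ is nonzero on each of them, and the pushforward of $LS$ to the coarse piece is a line bundle of nonnegative degree on every component. Its $H^1$ vanishes, also after twisting by $-w_0$. Any other piece is irreducible with $x\neq0$, and the pushforward has degree $\deg L-1\geq-1$. The rank follows from Riemann-Roch.
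\end{proof}

\subsection{Closed invariants}
Let $V=\bigoplus_jR\pi_*L^{a_j}$. The section $x$ defines evaluation maps $\ev_i$ to $\bP^{N-1}$ at the even markings. All $\psi$-classes are those of the coarse curve.

\begin{definition}[closed invariants of the extended GLSM]\label{def:closed}
For $\gamma_i=\psi^{j_i}H^{b_i}$, put
\[
\langle\gamma_1,\dots,\gamma_l\rangle_{d,k}=\int_{[\cM_{l,k}(d)]^\vir}e(E)\,c_{\rk V}(V)\prod_i\psi_i^{j_i}\ev_i^*H^{b_i}.
\]
In the unstable case $(d,k,l)=(1,0,0)$ we use the loop space term, as usual for a $J$-function: $\langle\ \rangle_{1,0}=\frac12[z^{-2}]I_{1/2}(z)|_{\lambda=\mu=0}$.
\end{definition}

Here and below, $[z^j]$ is a coefficient in the expansion at $z=\infty$. By Riemann-Roch the invariant vanishes unless
\begin{equation}\label{eq:dim}
2\sum_i(j_i+b_i-1)+k(n-1)=\nu d+n-3 .
\end{equation}

By Serre duality, $e(E)$ is, up to sign, the contribution of the field $v$ when it is required to vanish at $w_1,\dots,w_k$. In the notation of \cite{AL}, $w_0$ carries $\one_3$ and the other odd points carry $\bp$. Likewise $e_\mu(V)$ is, up to sign, the contribution of the $p$-fields, localized with respect to their scaling. The critical locus is not proper and $V$ need not be a bundle, so it is not obvious that $\mu$ can be set to zero. We prove this in Theorem \ref{thm:limit}.

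\section{Localization}\label{sec:loc}

Let the torus act so that $x_i$ and $u$ are invariant sections of $L\otimes\bC_{-\lambda_i}$ and $LS$. Define $K$ and $\Omega$ by equivariant integrals:
\begin{equation}\label{eq:K}
\begin{aligned}
K(\bt,s,z)&=s+Q^{1/2}zI_{1/2}(z)+2\sum_{d,k,l}\frac{Q^{d/2}s^k}{k!\,l!}\int_{[\cM_{l,k}(d)]^\vir}\frac{e(E)e_\mu(V)\prod\ev_i^*\bt(\psi_i)}{z-\psi_{w_0}}\\
&=s+\Omega(\bt,s)z^{-1}+O(z^{-2}).
\end{aligned}
\end{equation}
At $\lambda=0$, the $\mu^0$ term of $\Omega$ is twice the generating function of Definition \ref{def:closed}. Put $\hat s=Q^{-1/2}s$. By Lemma \ref{lem:E}, $Q^{-1/2}K$ is a power series in $Q,\bt,\hat s$. Let $\fm$ be the ideal generated by these variables. Statements about poles in $z$ are meant coefficientwise. We apply virtual localization \cite{GP, CKL}.

\subsection{Fixed loci}
The \emph{core} of $C$ is the largest connected subcurve which contains $w_0$ and has only odd nodes. The connected subcurves attached to it are the \emph{branches}.

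For odd $m>0$, a \emph{half-edge of type $(i,m)$} is a component with a coarse coordinate $\eta$ and an odd point at $\eta=\infty$, such that
\[
\deg L=m/2,\qquad x_j=0\ \ (j\neq i),\qquad u^2/x_i^2=\eta^{m-1}d\eta .
\]
The point $\eta=0$ is an even special point or an ordinary point. In the second case stability requires $m\geq3$. The automorphism group is $\mu_m$, and the coarse tangent weight at $0$ is
\[
\alpha_{i,m}=2\lambda_i/m .
\]

\begin{lemma}\label{lem:fixed}
At a fixed point, the core is either a single half-edge with $w_0=\infty$, or a stable curve $C_0$ on which $x=0$, carrying $w_0,\dots,w_k$, with half-edges attached at their odd points. A fixed component contributes zero to \eqref{eq:K} unless $u$ vanishes on all branches.
\end{lemma}
\begin{proof}
Each component of the core has an odd point $\infty$. There $S$ and $LS$ have weight zero, hence so does $L$. If the torus acts trivially on the component, it follows that $x=0$ on it, and all its special points are odd.

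Otherwise the component has one more fixed point $0$, and $\deg L>0$ by stability. So $L$ has nonzero weight at $0$. Hence $0$ is not odd, and $\deg L=m/2$ with $m$ odd. The section $u$ vanishes at $0$: this is automatic if $0$ is even, and otherwise $\deg LS=(m-1)/2>0$. Thus $x_i(0)\neq0$ for some $i$, and the tangent weight at $0$ is $\alpha_{i,m}$. All weights of $H^0(L)$ are multiples of $\lambda_i$, so the other $x_j$ vanish. The component is therefore a half-edge. A half-edge has only one odd point, which gives the first claim.

The tangent weight at $\infty$ is nonzero and determines $(i,m)$. By stability, a half-edge can therefore neither break nor be smoothed within the fixed locus. So on a fixed component, $E$ has a summand $H^0(C',LS)$ for each branch $C'$, with the invariant section $u|_{C'}$.

Where this section vanishes, $C'$ is a fixed stable map to $\bP^{N-1}$. The weights of $H^0(C',LS)$ then come from its edges and have the form $\lambda_i-b(\lambda_i-\lambda_j)/\beta\neq0$. Hence $u|_{C'}$ vanishes everywhere or nowhere on the fixed component. In the second case $e(E)=0$.
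\end{proof}

\subsection{The graph sum}
Put
\begin{gather*}
R_{i,m}=\operatorname*{Res}_{z=\alpha_{i,m}}I_{m/2}(z),\qquad A_{i,m}=Q^{m/2}R_{i,m}J_i(\bt,\alpha_{i,m}),\\
B(z)=s+\sum_{i,m}\frac{A_{i,m}}{z-\alpha_{i,m}},\qquad B^\circ(z)=B(z)-Q^{1/2}zI_{1/2}(z).
\end{gather*}
Write $\varepsilon=Q^{1/2}I_{1/2}(0)$ and $I_{1/2}(-z)=I_{1/2}(0)\exp\sum_{b\geq1}c_bz^b$.

\begin{proposition}\label{prop:graph}
We have
\[
K=B(z)+\sum_{h\geq2}\frac{\varepsilon^{1-h}}{h!}\int_{\Mbar_{0,h+1}}\frac{\exp(-\sum_bc_b\kappa_b)}{z-\psi_0}\prod_{j=1}^hB^\circ(-\psi_j).
\]
\end{proposition}
\begin{proof}
Consider a fixed component with $u=0$ on the branches. We have $R\pi_*(LS)=E+\cO$, and $\cO$ cancels the scalar automorphisms of $L$. So the virtual tangent space is
\[
R\pi_*L\otimes\textstyle\bigoplus_i\bC_{-\lambda_i}+E+\mathrm{Def}(C)-\mathrm{Aut}(C).
\]
Neither $E$ nor the obstruction space has a fixed part. Thus the fixed component is smooth, and $e(E)$ cancels against the virtual normal bundle.

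We first count the factors of $2$. At each node there are two gluings of the bundles and sections, and a ghost automorphism of order two; these cancel. The smoothing line is a square root of the coarse one, which gives a factor $2$ per node. Each component with $u=0$ or $x=0$ has an extra automorphism of order two, acting by $-1$ on $S$, which gives a factor $1/2$. A branch has as many components as nodes, counting the attaching node. So it contributes exactly as in the twisted GW theory of $\bP^{N-1}$.

Write $\alpha=\alpha_{i,m}$. On a half-edge, $H^0(L^a)$ has weights $b\alpha$ with $b\in\frac12+\bZ$ and $0<b\leq am/2$, and $H^1(L^a)=0$. The half-edge contributes
\begin{equation}\label{eq:half}
\frac{Q^{m/2}}{m}\cdot\frac{\prod_j\prod_{0<b\leq a_jm/2}(\mu+b\alpha)}{\prod'_{j,\,0<b\leq m/2}(b\alpha-\lambda_j)}=\frac12Q^{m/2}R_{i,m},
\end{equation}
where the prime omits the zero factor. At $\eta=0$ there is an ordinary point, a marking, or a branch. These give the three terms of $J_i(\bt,\alpha)$, so the total is $\frac12A_{i,m}$. The ordinary point must be omitted when $m=1$. Since $zI_{1/2}(z)$ vanishes at infinity,
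\begin{equation}\label{eq:omit}
\sum_i\frac{Q^{1/2}R_{i,1}\alpha_{i,1}}{z-\alpha_{i,1}}=Q^{1/2}zI_{1/2}(z).
\end{equation}

If the core is a single half-edge, then $\psi_{w_0}=\alpha$. By \eqref{eq:omit}, these loci and the first two terms of \eqref{eq:K} add up to $B(z)$.

Otherwise let $C_0$ have $h+1$ special points. Its factor $1/2$ cancels the $2$ in \eqref{eq:K}. A marking $w_j$ with $j\geq1$ gives $s$, and a half-edge gives $\frac12A_{i,m}\cdot2/(-\alpha-\psi)$. By \eqref{eq:omit} the sum is $B^\circ(-\psi)$.

It remains to find the class on $C_0$. The cohomology of odd powers of $L$ splits at odd nodes, and $L|_{C_0}\cong S^{-1}$ has degree $(1-h)/2$. In Chiodo's formula \cite[Theorem 1.1.1]{Chi} for $\mathrm{ch}_b(R\pi_*S^j)$, the coefficient of $\kappa_b$ is $B_{b+1}(j/2)/(b+1)!$, with $B_{b+1}$ the Bernoulli polynomial. The other terms depend only on the monodromies. Subtracting the formula for $R\pi_*S=0$ gives, for odd $a>0$,
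\[
\mathrm{ch}_b(R\pi_*S^{-a})=-\frac{\kappa_b}{b!}\sum_{c\in\frac12+\bZ,\ 0<c\leq a/2}(-c)^b,\qquad\kappa_0=h-1 .
\]
Hence $C_0$ contributes $\varepsilon^{1-h}\exp(-\sum c_b\kappa_b)$.
\end{proof}

By properness the coefficients of $\Omega$ lie in $\bQ[\lambda](\!(\mu^{-1})\!)$. By the proposition they lie in $\bQ[\lambda,\mu^{\pm1}]$.

\subsection{Summing the graphs}
Define
\[
\cD(\bt,y)=\sum_{i,m}A_{i,m}\,e^{-y/\alpha_{i,m}} .
\]

\begin{theorem}\label{thm:sum}
The equation $s+\partial_y\cD(\bt,y)=0$ has a unique solution $y\in\fm$, and
\begin{equation}\label{eq:sum}
z^{-1}e^{-y/z}K=\sum_{i,m}\frac{A_{i,m}e^{-y/\alpha_{i,m}}}{\alpha_{i,m}(z-\alpha_{i,m})},\qquad\Omega=sy+\cD(\bt,y),\qquad\Omega_s=y .
\end{equation}
\end{theorem}
\begin{proof}
Modulo $Q$ and $\bt$, the series $-Q^{-1/2}\partial_y\cD$ is $\sum_iR_{i,1}e^{-y/\alpha_{i,1}}=I_{1/2}(0)y+O(y^2)$. This gives existence and uniqueness.

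The factor $\exp(-\sum c_b\kappa_b)$ can be replaced by any number of extra markings, each carrying $\psi(1-\exp\sum c_b\psi^b)$ \cite{KMZ}. This insertion is $O(\psi^2)$, so terms with fewer than two insertions of $B^\circ$ vanish for dimension reasons. Adding it to $B^\circ(-\psi)/\varepsilon$ gives $\tau(\psi)=\psi+B(-\psi)/\varepsilon$, whose coefficients of $1$ and $\psi$ lie in $\fm$. Expanded at $z=0$, Proposition \ref{prop:graph} becomes
\[
K/\varepsilon=z+\tau(-z)+\sum_{h\geq2}\frac1{h!}\int_{\Mbar_{0,h+1}}\frac{\prod_j\tau(\psi_j)}{z-\psi_0}.
\]
The right side is the descendant $J$-function of a point. It equals $ze^{y/z}$ times a power series in $z$, for some $y\in\fm$ \cite{Gi04}.

Thus $z^{-1}e^{-y/z}K$ is regular at $z=0$. It vanishes at infinity, and its other poles are the simple poles coming from $B$. This proves the first formula. Its coefficients of $z^{-1}$ and $z^{-2}$ give $s=-\partial_y\cD$ and $\Omega-sy=\cD$. Differentiating in $s$ gives $\Omega_s=y$.
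\end{proof}

\begin{corollary}[open WDVV equations for closed invariants]\label{cor:WDVV}
Let $\bt=t$ be primary. Then $\Omega_0=s$, and $K$ depends on $Q,t_1$ only through $Qe^{t_1}$. Moreover
\begin{equation}\label{eq:QDE}
K_s=e^{y/z},\qquad zK_{ab}=\sum_hC_{ab}^hK_h+\Omega_{ab}e^{y/z},
\end{equation}
and $\Omega$ satisfies \eqref{eq:W1}--\eqref{eq:W2} for the twisted product.
\end{corollary}
\begin{proof}
The first two claims follow from \eqref{eq:sum} and the string and divisor equations for $J$, because $\lambda_i/\alpha_{i,m}=m/2$.

Neither $K_s$ nor $zK_{ab}-\sum C_{ab}^hK_h$ has a pole at $\alpha_{i,m}$; for the latter use the differential equation for $J$. After multiplication by $e^{-y/z}$ both are regular at $0$, and they tend to $1$ and $\Omega_{ab}$ at infinity. This proves \eqref{eq:QDE}.

Differentiating the second equation of \eqref{eq:QDE} in $s$ gives \eqref{eq:W2}. Differentiating it in $t_c$ and taking $[z^{-1}]$ gives \eqref{eq:W1}, since $\partial_cC_{ab}^h$ is symmetric in $a,b,c$.
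\end{proof}

\section{$I$-functions and the non-equivariant limit}\label{sec:I}

\subsection{The extended mirror theorem}
For admissible $P$ put
\[
K^P=z\sum_{d>0\text{ odd}}Q^{d/2}e^{P(dz/2,z)/z}I_{d/2}(z),\qquad y^P=P(0,0),\qquad s^P=[z^0]\,e^{-y^P/z}K^P .
\]

\begin{theorem}[mirror theorem for the extended GLSM]\label{thm:mirror}
We have
\begin{gather}
\cD(\bt^P,y^P)=[z^{-1}]\,e^{-y^P/z}K^P,\label{eq:DP}\\
\Omega_s(\bt^P,s^P)=y^P,\qquad\Omega(\bt^P,s^P)=y^Ps^P+[z^{-1}]\,e^{-y^P/z}K^P.\label{eq:OP}
\end{gather}
If $K^P=O(z^{-1})$, then $K(\bt^P,0,z)=K^P$.
\end{theorem}
\begin{proof}
For $\beta\in\bZ_{\geq0}$ we have $I_{m/2+\beta}(z)=I_{m/2}(z)I_\beta(mz/2,z)$. So the residue of $K^P$ at $\alpha_{i,m}$ is $Q^{m/2}R_{i,m}$ times the value of $I^P$ at $H=\lambda_i$, $z=\alpha_{i,m}$. By Theorem \ref{thm:closed} this is $A_{i,m}$ at $\bt^P$.

The function $z^{-1}e^{-y^P/z}K^P$ is regular at $z=0$. Hence it differs by a polynomial in $z$ from the sum in \eqref{eq:sum} with $y=y^P$. Its coefficients of $z^{-1}$ and $z^{-2}$ give $s^P=-\partial_y\cD(\bt^P,y^P)$ and \eqref{eq:DP}. The rest follows from Theorem \ref{thm:sum}.
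\end{proof}

The identity \eqref{eq:DP} uses only Theorem \ref{thm:closed}, and remains valid if some $a_j=1$.

\subsection{The limit $\mu\to0$}
For $r=0$ the parameter $\mu$ does not occur.

\begin{theorem}\label{thm:limit}
Let $r\geq1$ and $\lambda=0$. Then $\Omega$ has no pole at $\mu=0$. At $\mu=0$, for every admissible $P$ and all $s$,
\begin{equation}\label{eq:linear}
\Omega(\bt^P,s)=y^Ps+[z^{-1}]\,e^{-y^P/z}K^P ,
\end{equation}
and $\Omega$ depends only on the restriction of $\bt$ to $X$.
\end{theorem}
\begin{proof}
We deform $P$ so as to move $s^P$ while keeping $\bt^P$ fixed. Put
\[
\Pi(\xi)=\prod_i(\xi-\lambda_i),\qquad g(\xi)=\prod_j\prod_{b=1}^{a_j}(a_j\xi+\mu+bz),\qquad\nabla P=\frac{P(\xi+z,z)-P(\xi,z)}{z}.
\]
Choose $\bar P$ with $\bt^{\bar P}=\bt$, and put $\bar y=y^{\bar P}$. Let $P$ be the power series in a new parameter $\sigma$ solving
\begin{equation}\label{eq:flow}
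\partial_\sigma P=\Pi(\xi)-Qg(\xi)e^{\nabla P},\qquad P|_{\sigma=0}=\bar P .
\end{equation}
Since $\Pi(\xi+(\beta+1)z)I_{\beta+1}=g(\xi+\beta z)I_\beta$, the derivatives of $I^P$ and $K^P$ telescope:
\begin{equation}\label{eq:telescope}
\partial_\sigma I^P=\Pi(H)e^{P(H,z)/z}=0,\qquad\partial_\sigma K^P=Q^{1/2}\,\Pi(z/2)I_{1/2}(z)\,e^{P(z/2,z)/z}.
\end{equation}
So $\bt^P=\bt$ for all $\sigma$. The product $\Pi(z/2)I_{1/2}(z)$ is a homogeneous polynomial of degree $\rho$ in $\mu,z$, equal to $\mu^\rho$ at $z=0$.

Now set $\lambda=0$. Give $\xi,z,\mu$ weight $1$, give $\sigma$ weight $-\rho$, and give $Q,\bt$ weight $0$. We claim that all monomials of $P-\bar y$ have weight at least $1$. This holds at $\sigma=0$. If it holds to some order in $\sigma$, then $\nabla P$ has nonnegative weights to that order. By \eqref{eq:flow} the next term has weights at least $\min(N,|\ba|)-\rho$. This is at least $1$, because $N-\rho\geq2$ and $|\ba|-\rho=\sum(a_j-1)/2\geq1$. The claim follows.

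Put $\tilde\sigma=\mu^\rho\sigma$ and $\Lambda=\bQ[\mu][\![Q,\bt,\tilde\sigma]\!]$. The claim gives $y^P-\bar y\in\mu\Lambda$. With \eqref{eq:telescope}, it also shows that $e^{-y^P/z}(K^P-K^{\bar P})$ has nonnegative weights. Hence $Q^{-1/2}s^P\in\Lambda$. Modulo $Q$ and $\bt$ we have $P=\sigma\xi^N$ and $Q^{-1/2}s^P=\tilde\sigma$. So the equation $s^P=s$ can be solved for $\tilde\sigma$ over $\bQ[\mu]$, and \eqref{eq:OP} gives
\[
\Omega_s(\bt,s)\in\bar y+\mu\,\bQ[\mu][\![Q,\bt,\hat s]\!].
\]
By \eqref{eq:OP} again, $\Omega(\bt,s^{\bar P})$ is polynomial in $\mu$. Integrating in $s$ shows that $\Omega$ has no pole at $\mu=0$ and is linear in $s$ there. Now \eqref{eq:linear} follows from \eqref{eq:OP}.

For the last claim let $\lambda=\mu=0$. Then $g=(\xi+z)^r\tilde g$, where $\tilde g$ vanishes at $\xi=z=0$. For a polynomial $F(\xi,z)$, vary any $P$ to first order by
\[
\dot P=\xi^{n+1}F(\xi,z)-Q\,\tilde g\,F(\xi+z,z)e^{\nabla P}.
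\]
Then $\dot y^P=0$, and telescoping gives
\[
\dot I^P=H^{n+1}F(H,z)e^{P(H,z)/z},\qquad\dot K^P=\mathrm{const}\cdot Q^{1/2}z^{\rho-r}F(z/2,z)e^{P(z/2,z)/z}.
\]
As $e^{-y^P/z}\dot K^P$ has no negative powers of $z$, the right side of \eqref{eq:linear} is stationary. The variations $\dot\bt^P(-z)$ are divisible by $H^{n+1}$ and equal $H^{n+1}F$ modulo the formal parameters. So they span all directions divisible by $H^{n+1}$.
\end{proof}

From now on $\Omega$ and $y=\Omega_s$ denote their values at $\lambda=\mu=0$. Thus
\[
\Omega=2\sum_{d,k,l}\frac{Q^{d/2}s^k}{k!\,l!}\langle\bt,\dots,\bt\rangle_{d,k},
\]
and its primary part solves the open WDVV equations of $X$.

\section{Open/closed correspondence}\label{sec:OC}

\subsection{Projective spaces}

\begin{lemma}\label{lem:unique}
For $X=\bP^n$ there is at most one graded solution of \eqref{eq:W1}--\eqref{eq:W2} with $\partial_n\Omega^{[1]}=2$. For $n=2$, the two equations satisfied by \eqref{eq:P2} suffice.
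\end{lemma}
\begin{proof}
Let $\delta$ be the lowest term, of order $Q^{d/2}$, in the difference of two solutions. At this order the equations say $\delta_{a+b,s}=0$ and $\delta_{b+1,c}=\frac d2\delta_{b+c}$ for $a,b,c\geq1$, where $\partial_j=0$ for $j>n$.

By the first equation, no monomial of $\delta$ contains both $s$ and one of $t_2,\dots,t_n$. By the second, $\delta|_{s=0}$ is determined by its linear terms in $t_2,\dots,t_n$. By weight the only possible one is $t_n$ with $d=1$, and it vanishes by hypothesis. So $\delta$ is a multiple of $(Qe^{t_1})^{d/2}s^k$, where $k\geq2$ by weight.

Let $\delta'$ be the term of order $Q^{(d+1)/2}$ in the difference. Equation \eqref{eq:W1} for $(1,1,n)$, and the $t_n$-derivative of \eqref{eq:W2} for $(1,1)$, give
\[
\delta'_{2n}=\tfrac d2(Qe^{t_1})^{1/2}\delta_s,\qquad\delta'_{2ns}=-\tfrac12(Qe^{t_1})^{1/2}\delta_{ss}.
\]
Hence $(d+1)\delta_{ss}=0$, and $\delta=0$.
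\end{proof}

\begin{theorem}[open/closed correspondence for $(\bP^n,\bR\bP^n)$]\label{thm:Pn}
For $X=\bP^2$, $d\geq1$ and $k+2l=3d-1$,
\[
N_{d,l}=2^{k+l-1}\big\langle\underbrace{H^2,\dots,H^2}_{l}\big\rangle_{d,k}.
\]
For $X=\bP^n$ with $n\geq3$ odd, and $d+k$ odd,
\[
\OGW_{d,k}(\Gamma_{b_1},\dots,\Gamma_{b_l})=-(-1)^{(n+1)(d+1-k)/4}\,2^k\,\langle H^{b_1},\dots,H^{b_l}\rangle_{d,k}.
\]
For $d+k$ even, both invariants vanish.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:WDVV}, $\Omega-t_0s$ does not depend on $t_0$. Its terms have $d\geq1$, by \eqref{eq:dim} and $d+k\geq1$. So $\Omega$ is a graded solution.

Take $P=t_n\xi^n$. Modulo $Q$ and $t_n^2$ we have $\bt^P=t_nH^n$ and $Q^{-1/2}K^P=2^{n+1}z^{-n}+2t_nz^{-1}$. By \eqref{eq:OP}, $\partial_n\Omega^{[1]}=2$. For $n=2$, Lemma \ref{lem:unique} identifies $\Omega$ with \eqref{eq:P2}.

For $n$ odd, write $Q^{1/2}=\iota T$ with $\iota^2=(-1)^{(n+1)/2}$, and put $c=-2/\iota$. Then $c\,\overline\Omega(t,-s/c)$ is a graded solution in which $Q^{1/2}t_n$ has coefficient $2$. By Lemma \ref{lem:unique} it equals $\Omega$. Comparing coefficients gives the formula.
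\end{proof}

\subsection{Cubic surfaces}

\begin{theorem}[open/closed correspondence for cubic surfaces]\label{thm:cubic}
Let $X$ be a cubic surface and $\pt=H^2/3$. For $d=k+2l+1$,
\[
N^{\mathrm{FK}}_{d,k}=(-1)^k2^{k+l-1}\big\langle\underbrace{\pt,\dots,\pt}_{l}\big\rangle_{d,k}.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:limit}, $y$ does not depend on $s$. Write $H\star_tH=H^2+\phi H+\chi$, so that $C_{12}^1=\chi$ and $C_{12}^2=0$. The $27$ lines and $27$ pencils of conics give $\phi=9Q$ and $\chi=108Q^2$ at $t=0$.

For $P=-6Q$ we have $\bt^P=0$ and $K^P=O(z^{-1})$, also equivariantly. At $\lambda=\mu=0$,
\[
K^P=12Q^{1/2}z^{-1}+\tfrac{64}{3}Q^{3/2}z^{-2}+\cdots .
\]
So $y=-6Q$ and $\Omega=12Q^{1/2}$ at $t=s=0$. The coefficient of $z^{-1}$ in \eqref{eq:QDE} for $a=b=1$ then gives $\Omega_2=(48-54+18)Q^{3/2}=12Q^{3/2}$. Equation \eqref{eq:W2} reads
\begin{equation}\label{eq:cubic2}
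y_2+\phi y_1+\chi=y_1^2,
\end{equation}
which gives $y_2=-18Q^2$ at $t=0$. Hence
\[
Y=2y_2+y_1^2\qquad\text{and}\qquad Z=\Omega_{12}+y_1\Omega_{11}
\]
vanish at $t_2=0$. Eliminating $\chi$ from \eqref{eq:W1} for $(1,1,2)$ by \eqref{eq:cubic2}, we get
\begin{equation}\label{eq:cubic1}
\Omega_{22}+y_1\Omega_{12}=(2y_1-\phi)Z-Y\Omega_{11}.
\end{equation}
Its $s$-derivative is $Y_2=(2y_1-\phi)Y_1-2y_{11}Y$, so $Y=0$. Its $t_1$-derivative then gives $Z_2=((2y_1-\phi)Z)_1-y_{11}Z$, so $Z=0$.

Thus $\partial_2+y_1\partial_1$ annihilates $y_1$ and $\Omega_1$. Put $q=Qe^{t_1}$, and define $\vartheta$ by $\vartheta=6qt_2e^\vartheta$. The solution with our initial values is
\[
\Omega_1=6q^{1/2}e^{\vartheta/2}-6sq\,e^\vartheta .
\]
Lagrange inversion gives $e^{c\vartheta}=\sum_lc(l+c)^{l-1}(6qt_2)^l/l!$. Therefore
\[
\Omega=t_0s+\sum_{l\geq0}\frac{(6t_2)^l}{l!}\Big(3\big(l+\tfrac12\big)^{l-2}q^{l+1/2}-6(l+1)^{l-2}q^{l+1}s\Big).
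\]
Comparing with \eqref{eq:FK} proves the theorem.
\end{proof}

\subsection{Real-oriented complete intersections}

\begin{theorem}[open/closed correspondence with descendants]\label{thm:real}
Assume \eqref{eq:RO}. Let $d>0$ be odd, and let $\gamma_i=\psi^{j_i}H^{b_i}$ with $j_i+b_i$ odd. Then
\[
\langle\gamma_1,\dots,\gamma_l\rangle^\bR_d=2^{l-1}\langle\gamma_1,\dots,\gamma_l\rangle_{d,0}.
\]
\end{theorem}
\begin{proof}
Let $\bt$ contain only terms with $j+b$ odd. If $N$ is odd, we add a coordinate and a linear equation. This changes neither the real invariants nor the functions $I_\beta(\xi,z)$ at $\lambda=\mu=0$. So we may compute the left side with $N$ even.

The maximal torus of $\mathrm{SO}(N)$ acts with weights $\lambda_{\bar i}=-\lambda_i$, and has no real fixed point in $\bP^{N-1}$. A fixed real map therefore has no real node. Its real component is a cover, of odd degree $m$, of the line through the fixed points $i$ and $\bar i$. Choose the half containing the point $0$ over $i$.

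In the orientation of Section \ref{sec:real}, the real sections of $f^*\cO(a)$ on this component are identified with their jets at $0$. These have weights $b\alpha_{i,m}$ with $b\in\frac12+\bZ$ and $0<b\leq am/2$, as on a half-edge. The only zero weight in the tangent space is the constant term of $x_i$. It is cancelled by scaling and rotation of the disk, which move it in the directions $1$ and $-\sqrt{-1}\,m/2$. The resulting sign does not depend on $(i,m)$, and is $+$ by our normalization. The rest of $\mathfrak{su}(1,1)$ is the tangent line at $0$, and the deck group is $\mu_m$.

So the real component contributes \eqref{eq:half} with $\mu=0$, and what is attached at $0$ contributes $J_i$. For each marked pair, either $z_j^+$ or $z_j^-$ lies in the chosen half. The two cases contribute equally, since both the orientation and the insertion change sign. Each fixed locus has two halves. Hence, equivariantly,
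\begin{equation}\label{eq:realsum}
\sum_{d,l}\frac{Q^{d/2}}{2^l\,l!}\langle\bt,\dots,\bt\rangle^\bR_d=\frac14\cD(\bt,0)\Big|_{\mu=0,\ \lambda_{\bar i}=-\lambda_i}.
\end{equation}

For these weights $I_\beta(-\xi,-z)=I_\beta(\xi,z)$ when $\beta$ is an integer, since $\nu$ is even. Let $P$ be the solution of $\bt^P=\bt$ of degree less than $N$ in $\xi$. Then $-P(-\xi,-z)$ is also a solution, so it equals $P$. In particular $y^P=0$. By \eqref{eq:DP}, the right side of \eqref{eq:realsum} is $\frac14[z^{-1}]K^P$.

Now set $\lambda=0$ and return to the original $N$; we still have $\bt^P=\bt$. If $r\geq1$, then $[z^{-1}]K^P=\Omega(\bt,0)$ by \eqref{eq:linear}. If $r=0$, then $K^P$ is odd in $z$, so $s^P=0$, and the same equality follows from \eqref{eq:OP}. Comparing coefficients proves the theorem.
\end{proof}

We next determine the invariants with $k\geq1$. The monodromy argument below is standard; compare \cite{Hu}.

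\begin{theorem}\label{thm:primitive}
Let $r\geq1$. Then $\langle\gamma_1,\dots,\gamma_l\rangle_{d,k}=0$ for $k\geq2$. If $n$ is odd and $\theta,\theta'\in H^n(X)$ satisfy $\int_X\theta\cup\theta'=1$, then
\[
2\langle H^{b_1},\dots,H^{b_l}\rangle_{2\beta,1}=\langle\theta,\theta',H^{b_1},\dots,H^{b_l}\rangle^X_{0,\beta},
\]
where the right side is an ordinary GW invariant of $X$.
\end{theorem}
\begin{proof}
The vanishing is \eqref{eq:linear}. Let $G(t)$ be the generating function of the right side. For ambient $t$, the operator $H^a\star_t$ preserves $H^n(X)$ and commutes with the monodromy, which is absolutely irreducible \cite[Corollaire 5.5]{De}. So it acts on $H^n(X)$ by the scalar $G_a$. Associativity gives $\sum C_{ab}^hG_h=G_aG_b$.

By \eqref{eq:W2}, $y$ satisfies the same equation. Both series equal $t_0$ modulo $Q$ and obey the string and divisor equations. So the lowest term of $G-y$ is a constant times $(Qe^{t_1})^\beta$. By \eqref{eq:dim} this requires $\nu\beta=1$. But $\nu$ is even.
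\end{proof}

Up to sign conventions, these are the formulas that \cite{ST} prove, under their regularity assumptions, for disks with boundary point constraints on a homologically nontrivial Lagrangian.

\subsection{The quintic threefold}
Let $X$ be the quintic. We use the notation $I_k^\CY$, $J^\CY$, $\be$, $\bp$ of \cite{AL}, where the $I$-function of the extended GLSM is
\[
I_w^+(q,z)=z\sum_{k=0}^3I_k^\CY(q)\frac{H^k}{z^k}\be-\frac2z\cT^\CY(q)\bp,\qquad\cT^\CY(q)=2\sum_{d>0\text{ odd}}\frac{(5d)!!}{(d!!)^5}q^{d/2}.
\]
Let $\cM'(\beta)$ be the stack of LG maps with $\deg L=\beta$, one even marking $z_1$ and no odd marking. On it put $E=\pi_*(LS)$, a vector bundle by the proof of Lemma \ref{lem:E}, and $V'=R\pi_*L^5-L^5|_{z_1}$. We define
\begin{align*}
J_w^+(Q,z)={}&ze^{H\log Q/z}\Big(1+2\sum_{\beta>0}Q^\beta\ev_*\frac{e(E)c_{5\beta}(V')\cap[\cM'(\beta)]^\vir}{z(z-\psi)}\Big)\be\\
&-\frac2z\sum_{d>0\text{ odd}}Q^{d/2}\langle\ \rangle_{d,0}\,\bp .
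\end{align*}
The factors $2$ invert the pairing $\int_{B\mu_2}1=1/2$. The signs come from Serre duality: the obstruction class of the fields $p,v$ has rank $6\beta$ in the first line and $3d$ in the second. Thus the invariant $\langle\one_3\rangle_{d/2}$ of \cite{AL} is $-\langle\ \rangle_{d,0}$. No $\psi$-classes appear in the second line because the virtual dimension is zero.

\begin{corollary}[mirror conjecture of Aleshkin-Liu in the positive phase]\label{cor:quintic}
Under the mirror map $\log Q=I_1^\CY(q)/I_0^\CY(q)$ we have
\[
J_w^+(Q,z)=I_w^+(q,z)/I_0^\CY(q).
\]
Moreover $\langle\one_3\rangle_{d/2}=-N_d^{\mathrm{disk}}$ for all odd $d>0$.
\end{corollary}
\begin{proof}
The field $u$ is a section of $E$ over $\cM'(\beta)$. Its zero locus is the stack of stable maps to $\bP^4$ with a spin structure, which has degree $1/2$ over $\Mbar_{0,1}(\bP^4,\beta)$. Near this locus, $\cM'(\beta)$ is unobstructed and $u$ is transverse. So the coefficient of $\be$ is $J^\CY$, and the closed mirror theorem gives this part of the formula.

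For the coefficient of $\bp$, apply \eqref{eq:linear} with Novikov variable $q$ and $P=-z\log I_0^\CY(q)$. Then $y^P=0$ and $\bt^P=(I_1^\CY/I_0^\CY-\log q)H$. Since $I_{d/2}(z)=4z^{-2}(5d)!!/(d!!)^5$, we get $\Omega(\bt^P,0)=2\cT^\CY/I_0^\CY$. The divisor equation of Corollary \ref{cor:WDVV} turns this into
\[
\sum_dQ^{d/2}\langle\ \rangle_{d,0}=\cT^\CY(q)/I_0^\CY(q).
\]
The last claim is Theorem \ref{thm:real} with $l=0$.
\end{proof}

\end{document}
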